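# INVERTIBILITY OF NONLINEAR TIME SERIES AND VOLATILITY MODELS

Claude

*Autonomous unpublished manuscript*

A necessary and sufficient condition is obtained for the innovations of a stationary nonlinear time series to be functions of current and past observations. Under mild regularity, a model has this property if and only if its linearization at the true innovations has it. The memory may be infinite and no contraction is assumed. The criterion follows from a nonlinear version of the Kolmogorov–Szegő formula. For models with a finite-dimensional state, it says that a top Lyapunov exponent is nonpositive. Exponential GARCH, nonlinear moving average, bilinear and long memory models are discussed.

**1. Introduction.** Many models for financial time series take the form

$$x_t=m_t+\sigma_t\varepsilon_t,\qquad t\in\mathbb Z,\tag{1}$$

where the $\varepsilon_t$ are independent and identically distributed (i.i.d.) with mean 0 and variance 1, and $m_t,\sigma_t$ are functions of $\varepsilon_s$, $s<t$. Gaussian pseudo-maximum likelihood estimation is based on averages of $q_t(m_t,\sigma_t)$, where

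$$q_t(m,\sigma)=(x_t-m)^2/\sigma^2+\ln\sigma^2.\tag{2}$$

It presupposes that $m_t$ and $\sigma_t^2$ can be recovered from past observations. This is true by construction in the ARCH($\infty$) class, for which Robinson and Zaffaroni [17] established consistency and asymptotic normality.

Other leading models specify $\sigma_t$ through the unobserved innovations. The exponential GARCH (EGARCH) model of Nelson [12] and its long memory version, the FIGARCH-type model FIEGARCH of Bollerslev and Mikkelsen [3], have $m_t=0$ and

$$\ln\sigma_t^2=\omega+\sum_{j=1}^\infty b_jg(\varepsilon_{t-j}),\qquad g(z)=\gamma z+\delta(|z|-E|\varepsilon_0|).\tag{3}$$

The nonlinear moving average of Robinson and Zaffaroni [16] has $m_t=0$ and

$$\sigma_t=a+\sum_{j=1}^\infty b_j\varepsilon_{t-j}.\tag{4}$$

In both cases $\sum b_j^2<\infty$. It is not clear whether the past of $x_t$ determines $\sigma_t$, even when the parameters are known. This is one reason for the use of Whittle estimates in such models; see Zaffaroni [26].

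We study the question for the general $p$-variate process

$$x_t=F(\xi_t,\xi_{t-1},\ldots),\tag{5}$$

where the $\xi_t$ are i.i.d. standard normal $p\times1$ vectors. Non-Gaussian innovations are covered by writing $\varepsilon_t=Q(\xi_t)$ with $Q$ one-to-one. Let $\mathcal F_t$ and $\mathcal G_t$ be the completed $\sigma$-fields generated by $\xi_s$, $s\le t$, and by $x_s$, $s\le t$. Following Tong [23], we call (5) *invertible* if $\xi_0$ is $\mathcal G_0$-measurable. For a scalar linear process with transfer function $b(z)$, $b(0)\neq0$, the Kolmogorov–Szegő formula shows that invertibility is equivalent to

$$\frac1{2\pi}\int_{-\pi}^{\pi}\ln|b(e^{i\lambda})|\,d\lambda-\ln|b(0)|=0.\tag{6}$$

The nonlinear problem goes back to Granger and Andersen [6], who required recursively computed residuals to converge to the innovations from arbitrary starting values. Sufficient conditions for this, based on global Lipschitz constants of the recursion, were given by Straumann and Mikosch [22], Wintenberger [25] and Blasques, Gorgi, Koopman and Wintenberger [2]. See Martinet and McAleer [11] for higher-order EGARCH. Nearly sharp conditions are known in special cases, such as the first-order bilinear and threshold moving average models [10, 14].

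Chan and Tong [4] studied the linearized recursion of nonlinear ARMA models, and distinguished its stability, or local invertibility, from global invertibility. For two first-order volatility models, Sorokin [21] proved that the recursion converges when its local Lyapunov exponent is negative, and fails to converge when the exponent is positive. He left open whether the innovations might then still be functions of past observations. We know of no earlier necessary and sufficient condition for a general nonlinear class.

To describe ours, put $J_{ts}=\partial x_t/\partial\xi_s'$, the prime denoting transposition. Define the block matrices

$$L_T=(J_{ts})_{1\le t,s\le T},\qquad U_T=(J_{ts})_{1\le t\le T,\ s\le0},\qquad S_T=-L_T^{-1}U_T.$$

Suppose that $x_1,\ldots,x_T$ are held fixed and (5) is solved for $\xi_1,\ldots,\xi_T$. Then $S_T$ is the derivative of the solution with respect to the presample innovations, at their true values. With $\mathrm{Id}$ denoting an identity matrix, let

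$$\Lambda=\lim_{T\to\infty}\frac1{2T}\ln\det(\mathrm{Id}+S_TS_T').\tag{7}$$

We prove that (5) is invertible if and only if $\Lambda=0$. Invertibility is thus decided by first derivatives along the true path, however the residual recursion behaves elsewhere.

The proof rests on the identity $\Lambda=\mathcal I+\mathcal H$. Here $\mathcal I$ is the information lost by predicting from past observations instead of past innovations, and $\mathcal H$ is the entropy per period left in the innovations when all observations are known. In the scalar linear case $\Lambda$ is the left-hand side of (6). For a finite-dimensional state it is the sum of the positive Lyapunov exponents of the residual recursion.

The identity has antecedents in Shannon's [20] formula for the entropy gain of a linear filter, and in the results of Pesin [13] and Ruelle [18] on entropy and Lyapunov exponents. Üstünel [24] characterized invertibility of adapted shifts of Brownian motion by an equality of entropies, comparable to $\mathcal I=0$. Proposition 1 below is an elementary relative of Arveson's [1] operator version of Szegő's theorem. Our method of revealing the innovations through increasingly accurate Gaussian measurements is related to that of Guo, Shamai and Verdú [8]. We do not characterize convergence of the recursion from arbitrary starting values, which is a stronger property, nor do we derive limit theory for estimates.

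The main results are in Section 2. Section 3 treats models with a finite-dimensional state, Section 4 treats (3) and (4), and Section 5 contains the lemmas.

**2. Assumptions and main results.** Throughout, $K$ is a generic positive constant and $\|\cdot\|$ is the Euclidean norm of a possibly infinite vector or matrix.

For random variables $V_r$, $0<r<1$, write $V_r=O^*(r^a)$ if, for each $a'<a$, there is $c>0$ such that $P(\|V_r\|>r^{a'})=O(r^c)$ as $r\to0$. A variable with a finite moment of some positive order is $O^*(1)$, and exponents add under multiplication.

Let $\eta$ be an independent copy of the sequence $\xi$, and put $\xi^r=(1-r^2)^{1/2}\xi+r\eta$. We call a function $f(\xi)$ *smooth* if its partial derivatives exist almost surely (a.s.), $\|f\|$ and $\|\nabla f\|$ have finite moments of some positive order, and

$$f(\xi^r)-f(\xi)-r\nabla f(\xi)\eta=O^*(r^{1+\alpha})\qquad\text{for some }\alpha>0.\tag{8}$$

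ASSUMPTION A. $x_0$ is smooth and $E\|x_0\|^2<\infty$.

ASSUMPTION B. The map $z\mapsto F(z,\xi_{-1},\xi_{-2},\ldots)$ is a.s. one-to-one and locally Lipschitz, and $\ln|\det J_{00}|$ is integrable.

ASSUMPTION C. $\xi_0$ is a.s. a measurable function of $x_0$ and of the conditional distribution of $(x_0,x_1,\ldots)$ given $\mathcal F_{-1}$.

Neither $\mathcal G_t$ nor $S_T$ changes when $\arctan$ is applied to each element of $x_t$. It therefore suffices that the assumptions hold after this transformation, and the moment condition is harmless. Condition (8) is a Taylor expansion in probability. It allows kinks, jumps and weights that are only square summable; see Lemma 1.

Assumption B says that $\xi_0$ can be recovered from $x_0$ when earlier innovations are known. Assumption C is automatic if $p=1$ and $F$ increases in $\xi_0$, as in (1) with $\sigma_t>0$ and $Q$ increasing. Indeed, $\xi_0$ is then the normal quantile of the conditional distribution function evaluated at $x_0$.

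Assumption C is not needed for Theorem 1, but cannot be dropped from Theorem 2. In a version of Tsirelson's example, identify $\mathbb R^2$ with $\mathbb C$ and let $x_t=\xi_t|\xi_{t-1}|/\xi_{t-1}$. Then $\Lambda=0$, but a common rotation of all the $\xi_t$ leaves the observations unchanged.

Define

$$J_T=(U_T,L_T),\qquad \Gamma_T=J_TJ_T'=L_T(\mathrm{Id}+S_TS_T')L_T',\qquad \Delta=E\ln|\det J_{00}|,$$

$$D_T(\rho)=(2T)^{-1}E\ln\det(\Gamma_T+\rho^2),\qquad D(\rho)=\inf_TD_T(\rho),\qquad\rho\ge0.$$

A scalar added to a matrix stands for that multiple of $\mathrm{Id}$. Let $\mathcal M_t$ be the closed linear span in $\ell^2$ of the rows of $\nabla x_s$, $s\le t$. The rows of $\nabla\xi_0$ are coordinate vectors, and invertibility of the linearized model means that

$$\text{the rows of }\nabla\xi_0\text{ belong to }\mathcal M_0\quad\text{a.s.}\tag{9}$$

PROPOSITION 1. *Let Assumptions* A *and* B *hold. For each $\rho\ge0$, $D_T(\rho)\to D(\rho)$ and $(2T)^{-1}\ln\det(\Gamma_T+\rho^2)\to D(\rho)$ a.s. Also, $D(\rho)\downarrow D(0)$ as $\rho\downarrow0$. The limit* (7) *exists a.s., and $\Lambda=D(0)-\Delta\in[0,\infty)$. Finally, $\Lambda=0$ if and only if* (9) *holds.*

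PROOF. The variable $\ln\det(\Gamma_T+\rho^2)$ is at least $2\sum_{t=1}^T\ln|\det J_{tt}|$, and Hadamard's inequality gives an integrable upper bound. It is subadditive in $T$ by Fischer's determinant inequality. The convergence statements, including (7), follow from Kingman's subadditive ergodic theorem [9]. Continuity of $D$ at 0 follows on interchanging the infima over $T$ and $\rho$.

Project the rows of $(J_{ts})_{s<t}$ on the orthogonal complement of the rows of $\nabla x_{t-1},\ldots,\nabla x_{t-n}$. Let $N_t(n)$ be the Gram matrix of the projections. Gram–Schmidt orthogonalization gives

$$\det\Gamma_T=\prod_{t=1}^T\det\{J_{tt}J_{tt}'+N_t(t-1)\}.$$

As $n\to\infty$, $N_0(n)$ decreases to a limit $N$. By stationarity and dominated convergence, $2D(0)=E\ln\det(J_{00}J_{00}'+N)$. Thus $\Lambda=0$ if and only if $N=0$ a.s., that is, the rows of $(J_{0s})_{s<0}$ lie in $\mathcal M_{-1}$. Since $J_{00}$ is nonsingular, this is (9). $\square$

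We write $H$ for entropy, $h$ for differential entropy and $I$ for mutual information. We use the chain rule, the data processing inequality, the approximation of mutual information by finite partitions and its continuity along increasing $\sigma$-fields [7]. We also use the lower semicontinuity of relative entropy under weak convergence [15]. Define

$$\mathcal I=I(x_0;\mathcal F_{-1}\mid\mathcal G_{-1}),\qquad
\mathcal H=\sup_\chi\lim_{T\to\infty}\frac1TH\{\chi(\xi_1),\ldots,\chi(\xi_T)\mid x_1,\ldots,x_T\}.$$

The supremum is over measurable functions $\chi$ taking finitely many values. By subadditivity, the limit exists and equals the infimum over $T$. Thus $\mathcal I$ is the mean Kullback–Leibler divergence between the distributions of $x_0$ given $\mathcal F_{-1}$ and given $\mathcal G_{-1}$, while $\mathcal H$ is the Kolmogorov–Sinai entropy of $\xi$ relative to $x$.

THEOREM 1. *Let Assumptions* A *and* B *hold. Then*

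$$\mathcal I+\mathcal H=\Lambda.\tag{10}$$

PROOF. Put $X=(x_1',\ldots,x_T')'$ and $h_0=(p/2)\ln(2\pi e)$. By Assumption B and change of variables, $h(x_0\mid\mathcal F_{-1})=h_0+\Delta$. Also, $h(x_0)<\infty$. Hence $\bar h=\lim T^{-1}h(X)=h(x_0\mid\mathcal G_{-1})$ is finite, and $\mathcal I=\bar h-h_0-\Delta$. We must show that

$$\bar h-h_0=D(0)-\mathcal H.\tag{11}$$

Let $r_k=2^{-k}$. We may suppose that $\xi=\sum_{i\ge1}(r_{i-1}^2-r_i^2)^{1/2}\zeta^{(i)}$, where the $\zeta^{(i)}$ are independent sequences, each distributed as $\xi$. Let $\mathcal Y_k$ be generated by $\zeta^{(1)},\ldots,\zeta^{(k)}$. Splitting the series after $k\geq1$ terms gives

$$\xi=(1-r_k^2)^{1/2}y^{(k)}+r_k\eta^{(k)},\qquad
\eta^{(k)}=\tfrac{\sqrt3}2\zeta^{(k+1)}+\tfrac12\eta^{(k+1)}.\tag{12}$$

Here $y^{(k)}$ is $\mathcal Y_k$-measurable, $\eta^{(k)}$ is independent of $\mathcal Y_k$, and both are distributed as $\xi$.

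For $\tau>0$ let $w=X+\tau\nu$, where $\nu$ is standard normal and independent of everything else. For $k\le m$, the chain rule gives

$$h(w)-Th_0-pT\ln\tau=I(w;\xi)=I(w;\mathcal Y_k)+\sum_{i=k}^{m-1}I(w;\zeta^{(i+1)}\mid\mathcal Y_i)+I(w;\xi\mid\mathcal Y_m).$$

Define $a_T(k,\tau)=T^{-1}I(w;\mathcal Y_k)-pk\ln2$. Fix $\rho\in(0,1)$ and take $\tau=\rho r_m$. Then

$$\begin{aligned}
T^{-1}h(w)-h_0={}&a_T(k,\tau)+\sum_{i=k}^{m-1}\{T^{-1}I(w;\zeta^{(i+1)}\mid\mathcal Y_i)-p\ln2\}\\
&+\{T^{-1}I(w;\xi\mid\mathcal Y_m)+p\ln\rho\}.
\end{aligned}\tag{13}$$

The three parts correspond to coarse, intermediate and fine scales, and are treated in Lemmas 3, 4 and 5. By Lemma 5, the last part differs from $D_T(\rho)$ by a quantity that tends to zero as $m\to\infty$, uniformly in $T$.

For the upper bound in (11), take $k=m$ and use $h(w)\ge h(X)$. Letting $T\to\infty$ and then $m\to\infty$, we obtain $\bar h-h_0\le D(\rho)-\mathcal H$ from Lemma 3. In particular, $\mathcal H<\infty$. Now let $\rho\to0$.

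For the lower bound, fix $k$. With $\beta$ as in Lemma 2, put $\rho_i=\max(\tau/r_i,r_i^\beta)$ and $\rho_*=\max(\rho,r_k^\beta)$. By Lemma 4, the lower limit as $T\to\infty$ of the sum in (13) is at least

$$-K\sum_{i=k}^{m-1}\{\rho_i+D(2\rho_i^{1/2})-D(\rho_i^{1/2})\}\ \ge\ -K\{\rho_*+D(2\rho_*^{1/2})-D(0)\},$$

with constants independent of $k,m,\rho$. To see the inequality, note that the $\rho_i$ are drawn without repetition from two geometric sequences bounded by $\rho_*$. The intervals $[\rho_i^{1/2},2\rho_i^{1/2}]$ therefore fall into a bounded number of families of disjoint intervals, and $D$ is nondecreasing.

By subadditivity, $\lim_TT^{-1}h(w)$ is at most the value of $T^{-1}h(w)$ at any fixed $T$. For fixed $T$ we have $\limsup_{\tau\to0}h(w)\le h(X)$, because second moments converge and entropy relative to a normal distribution is lower semicontinuous. Thus $\limsup_{\tau\to0}\lim_TT^{-1}h(w)\le\bar h$. Letting $T\to\infty$ and then $m\to\infty$ in (13), and using Lemma 3, we get

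$$\bar h-h_0\ge D(\rho)-\mathcal H-K\{\rho_*+D(2\rho_*^{1/2})-D(0)\}.$$

Let $k\to\infty$ and $\rho\to0$, and apply Proposition 1. $\square$

THEOREM 2. *Let Assumptions* A, B *and* C *hold. The following are equivalent:*

(i) *the model* (5) *is invertible;*

(ii) *$x_0$ has the same conditional distribution given $\mathcal G_{-1}$ as given $\mathcal F_{-1}$;*

(iii) $\Lambda=0$;

(iv) *the linearized model is invertible, in the sense of* (9).

PROOF. Statements (iii) and (iv) are equivalent by Proposition 1, and (ii) says that $\mathcal I=0$.

Under (i), $\mathcal F_{-1}=\mathcal G_{-1}$, so $\mathcal I=0$. Moreover, $H\{\chi(\xi_t)\mid x_1,\ldots,x_t\}\to0$ by stationarity and martingale convergence, so $\mathcal H=0$. Theorem 1 gives (iii).

Since $\mathcal I$ and $\mathcal H$ are nonnegative, Theorem 1 also shows that (iii) implies (ii).

Under (ii), for every $t$, the conditional expectation given $\mathcal F_{t-1}$ of a bounded $\mathcal G_t$-measurable variable is $\mathcal G_{t-1}$-measurable. By iteration, the distribution of $(x_0,x_1,\ldots)$ given $\mathcal F_{-1}$ is $\mathcal G_{-1}$-measurable. Assumption C gives (i). $\square$

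Let $S_{(t)}$ be the $t$th block row of $S_T$, which does not depend on $T\ge t$. It is the sensitivity of the $t$th residual to the starting values.

COROLLARY 1. *Let Assumptions* A, B *and* C *hold. If $\|S_{(t)}\|=O_p(1)$ along a subsequence, then* (5) *is invertible. If $\limsup t^{-1}\ln\|S_{(t)}\|>0$ with positive probability, it is not.*

PROOF. We have $L_T^{-1}J_T=(-S_T,\mathrm{Id})$. Shift the last block row back by $T$ periods. This shows that $\mathcal M_0$ contains the rows of $\nabla\xi_0-V_T$, where $V_T$ is supported on times $s\le-T$ and $\|V_T\|$ is distributed as $\|S_{(T)}\|$.

Under the first hypothesis, $\liminf\|V_T\|<\infty$ a.s. A subsequence of $V_T$ then tends weakly to zero, and (9) follows because $\mathcal M_0$ is weakly closed. The second assertion follows from $\det(\mathrm{Id}+S_TS_T')\ge1+\|S_T\|^2$. $\square$

The next corollary gives the consequence for the pseudo-likelihood (2).

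COROLLARY 2. *In* (1), *let $\sigma_t>0$ and $\varepsilon_t=Q(\xi_t)$ with $Q$ increasing, and let Assumptions* A *and* B *hold. If $\Lambda=0$, there are functions $\bar m_t$ and $\bar\sigma_t>0$ of $x_1,\ldots,x_{t-1}$ such that $\bar m_t-m_t\to_p0$ and $\bar\sigma_t/\sigma_t\to_p1$. If $\Lambda>0$, there is $c>0$ such that, for every $t$ and all functions $\bar m_t,\bar\sigma_t$ of past observations,*

$$E\big[E\{q_t(\bar m_t,\bar\sigma_t)-q_t(m_t,\sigma_t)\mid\mathcal F_{t-1}\}\big]\ge c.$$

PROOF. If $\Lambda=0$, then $(m_0,\sigma_0)$ is $\mathcal G_{-1}$-measurable. It is thus a limit in probability of functions of finitely many past observations.

The conditional expectation in the display equals

$$(\bar m_t-m_t)^2/\bar\sigma_t^2+\sigma_t^2/\bar\sigma_t^2-1-\ln(\sigma_t^2/\bar\sigma_t^2).$$

If its mean can be made arbitrarily small, then $(m_0,\sigma_0)$ is a limit in probability of $\mathcal G_{-1}$-measurable variables. Statement (ii) of Theorem 2 then holds, so $\Lambda=0$. $\square$

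**3. Models with a finite-dimensional state.** Suppose that

$$z_{t+1}=\Phi(z_t,\xi_t),\qquad x_t=\Psi(z_t,\xi_t),\tag{14}$$

where the $n\times1$ vector $z_t$ is a fixed function of $\xi_{t-1},\xi_{t-2},\ldots$, and $\Phi,\Psi$ are a.s. differentiable at $(z_t,\xi_t)$. Denote $\partial\Phi/\partial z'$, $\partial\Phi/\partial\xi'$ and $\partial\Psi/\partial z'$ at that point by $A_t$, $B_t$ and $C_t$. Then $J_{ts}=C_tA_{t-1}\cdots A_{s+1}B_s$ for $s<t$.

Eliminating $\xi_t$ from (14) gives a recursion for $z_t$ driven by the observations. Its derivative at the true state is

$$M_t=A_t-B_tJ_{tt}^{-1}C_t.$$

Put $P_T=M_T\cdots M_1$. When $E\ln^+\|M_0\|<\infty$, the multiplicative ergodic theorem [19] provides constants $\lambda_1\ge\cdots\ge\lambda_n\ge-\infty$, the Lyapunov exponents, with two a.s. properties. First, the logarithm of the $i$th singular value of $P_T$, divided by $T$, tends to $\lambda_i$. Second, there is a random orthonormal basis $v_1,\ldots,v_n$ with $T^{-1}\ln\|P_Tv_i\|\to\lambda_i$.

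THEOREM 3. *Let* (14) *satisfy Assumptions* A *and* B. *Let $\ln^+$ of the norms of $A_0$, $B_0$, $C_0$ and $J_{00}^{-1}$ be integrable, and let the top Lyapunov exponent of $\{A_t\}$ be negative. Then*

$$\mathcal I+\mathcal H=\Lambda=\sum_{i=1}^n\max(\lambda_i,0).\tag{15}$$

*If Assumption* C *also holds, the model is invertible if and only if $\lambda_1\le0$.*

PROOF. Let $V_T$ and $O_T$ have $t$th block rows $C_tA_{t-1}\cdots A_1$ and $J_{tt}^{-1}C_tP_{t-1}$, $1\le t\le T$. Solving the linearization of (14) with the $x_t$ held fixed shows that $L_T^{-1}V_T=O_T$. Also, $U_T=V_T\nabla z_1$, so $S_T=-O_T\nabla z_1$. The hypotheses imply that $\|\nabla z_1\|$ and $\sup_T\|V_T\|$ are a.s. finite. By Hadamard's inequality,

$$\det(\mathrm{Id}+S_TS_T')\le\det(\mathrm{Id}+\|\nabla z_1\|^2O_T'O_T)\le\prod_{i=1}^n(1+\|\nabla z_1\|^2\|O_Tv_i\|^2).$$

Since $\ln^+\|J_{tt}^{-1}C_t\|=o(t)$ a.s., it follows that $\Lambda\le\sum\max(\lambda_i,0)$.

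For the reverse inequality, take $\rho>0$ and note that

$$L_T(\mathrm{Id}+O_TO_T')L_T'=L_TL_T'+V_TV_T'\le\Gamma_T+\rho^2+V_TV_T'.$$

The log determinant of the right-hand side is at most $\ln\det(\Gamma_T+\rho^2)+\|V_T\|^2/\rho^2$. Letting $T\to\infty$ and then $\rho\to0$, we obtain from Proposition 1

$$\limsup_{T\to\infty}(2T)^{-1}\ln\det(\mathrm{Id}+O_T'O_T)\le\Lambda\qquad\text{a.s.}\tag{16}$$

From the definition of $M_t$,

$$P_T=A_T\cdots A_1-\sum_{t=1}^TA_T\cdots A_{t+1}B_t\,J_{tt}^{-1}C_tP_{t-1}.$$

Hence $\|P_Tv\|\le\|A_T\cdots A_1\|\|v\|+\|\nabla z_{T+1}\|\|O_Tv\|$ for all $v$. It follows that $\mathrm{Id}+P_T'P_T\le c_T(\mathrm{Id}+O_T'O_T)$ for scalars $c_T=O_p(1)$. Since $(2T)^{-1}\ln\det(\mathrm{Id}+P_T'P_T)\to\sum\max(\lambda_i,0)$, (16) gives the reverse inequality. Theorems 1 and 2 complete the proof. $\square$

The condition on $A_t$ concerns stability of the equations generating the data. No stability of the residual recursion is assumed. For constant matrices, the criterion is the familiar eigenvalue condition for linear systems [5], with unit roots allowed.

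In the applications $p=1$ and $\varepsilon_t=Q(\xi_t)$, where $Q$ satisfies the following.

ASSUMPTION D. $Q$ is continuously differentiable, and twice continuously differentiable outside a finite set. For some $c<1/4$,

$$Q'(z)\ge K^{-1}e^{-Kz^2},\qquad Q'(z)+|Q''(z)|\le Ke^{cz^2}.$$

Primes on functions of a scalar denote derivatives. The assumption covers the normal distribution, Student's $t$ with more than two degrees of freedom, and generalized error distributions with shape parameter at least 1.

Consider the EGARCH model of arbitrary order,

$$x_t=\sigma_t\varepsilon_t,\qquad\ln\sigma_t^2=\omega+\sum_{j=1}^n\{\phi_j\ln\sigma_{t-j}^2+g_j(\varepsilon_{t-j})\},\qquad g_j(z)=\gamma_jz+\delta_j|z|.\tag{17}$$

COROLLARY 3. *Let Assumption* D *hold, and let $1-\sum\phi_jz^j\neq0$ for $|z|\le1$. Let $M_t$ be the $n\times n$ matrix with first column $\{\phi_j-g_j(\varepsilon_t)/2\}_{j=1}^n$, ones on the superdiagonal and zeros elsewhere. The stationary solution of* (17) *is invertible if and only if the top Lyapunov exponent of these i.i.d. matrices is nonpositive. For $n=1$ the condition is*

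$$E\ln\left|\phi_1-\tfrac12(\gamma_1\varepsilon_0+\delta_1|\varepsilon_0|)\right|\le0.$$

PROOF. By Lemma 1(b) and (d), $\ln\sigma_0$, $\ln|\varepsilon_0|$ and $\operatorname{sign}\varepsilon_0$ are smooth. By Lemma 1(a), so is

$$\arctan x_0=\operatorname{sign}(\varepsilon_0)\arctan\{\exp(\ln\sigma_0+\ln|\varepsilon_0|)\}.$$

Its derivative in $\xi_0$ is $\sigma_0Q'(\xi_0)/(1+x_0^2)$, which is positive and has an integrable logarithm. Thus Assumptions A, B and C hold.

Write (17) as $z_{t+1}=\omega e_1+Az_t+\{g_j(\varepsilon_t)\}_{j=1}^n$ with $\ln\sigma_t^2=e_1'z_t$. Here $e_1$ is the first coordinate vector, and $A$ has first column $\{\phi_j\}$ and ones on the superdiagonal. Its spectral radius is less than 1. Since $zg_j'(z)=g_j(z)$, Theorem 3 applies with the stated $M_t$. $\square$

No sign restrictions on the coefficients are needed, and the critical case is included. For $n=1$ and innovations satisfying Assumption D, this answers Sorokin's question about EGARCH.

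Lemma 1(a) and (c) allow many other models to be treated in the same way. We give three Gaussian examples.

For $x_t=\xi_t+b\xi_{t-1}^2$ we have $\lambda_1=E\ln|2b\xi_0|$. The model is invertible if and only if

$$|b|\le2^{-1/2}e^{\gamma_E/2}\approx0.944,$$

where $\gamma_E$ is Euler's constant. For every $b\ne0$, however, the residual recursion explodes with positive probability from a wrong starting value.

For the bilinear model $x_t=\xi_t+(a+b\xi_{t-1})x_{t-1}$ with $E\ln|a+b\xi_0|<0$, take $z_t=x_t-\xi_t$. Then $M_t=-bx_t$, and invertibility is equivalent to $E\ln|bx_0|\le0$; compare [14]. If this fails, the equation $z_t=x_t+a/b-z_{t+1}/(bx_t)$ expresses $z_t$ as a convergent series in present and future observations. Hence $\mathcal H=0$, and the loss of predictive information is exactly $\mathcal I=E\ln|bx_0|$.

For $x_t=\xi_t+a\sin(b\xi_{t-1})$ with $a\neq0$, we have $\mathcal I\le\frac12\ln(1+a^2)$, while $\Lambda\to\infty$ as $b\to\infty$. Thus either term on the left-hand side of (10) can dominate.

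**4. Long memory volatility models.** With infinite memory, a Lyapunov exponent alone cannot decide invertibility. The linear process with $b(z)=\exp\{-(1+z)/(1-z)\}$ violates (6), although the coefficients of $1/b(z)$ grow subexponentially. Theorem 2 remains valid in such cases.

For (3), define

$$W_t=\gamma\varepsilon_t+\delta|\varepsilon_t|,\qquad\mu=EW_0,\qquad b(z)=\sum_{j=1}^\infty b_jz^j,\qquad\sum_{j=1}^\infty\psi_jz^j=\frac{b(z)}{1+\mu b(z)/2}.$$

COROLLARY 4. *Let Assumption* D *hold and $\sum b_j^2<\infty$. The model* (3) *is invertible if and only if $\Lambda=0$. This is so if*

$$\inf_{|z|<1}|1+\mu b(z)/2|>0,\qquad\operatorname{Var}(W_0)\sum_{j=1}^\infty\psi_j^2<4.\tag{18}$$

*It is not so if $\delta<-|\gamma|$ and $b_j\ge j^{d-1}/K$ for all $j$ and some $d\in(0,\frac12)$.*

PROOF. Assumptions A, B and C are checked as in Corollary 3. Let $\kappa_t\in\ell^2$ be the gradient of $\ln\sigma_t^2$ with respect to $\xi_s$, $s\le0$, when $x_1,\ldots,x_{t-1}$ are held fixed. Then

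$$S_{(t)}=-\frac{\varepsilon_t\kappa_t}{2Q'(\xi_t)},\qquad\kappa_t=f_t-\frac12\sum_{j=1}^{t-1}b_jW_{t-j}\kappa_{t-j},\tag{19}$$

where $f_t=\{b_{t-s}g'(\varepsilon_s)Q'(\xi_s)\}_{s\le0}$. The vector $f_t$ is $\mathcal F_0$-measurable, and $E\|f_t\|^2\le K\sum_{j\ge t}b_j^2\to0$. Writing $\sum c_jz^j=\{1+\mu b(z)/2\}^{-1}$, we have

$$\kappa_t=\sum_{j=0}^{t-1}c_jf_{t-j}-\frac12\sum_{j=1}^{t-1}\psi_j(W_{t-j}-\mu)\kappa_{t-j}.$$

The terms of the second sum are martingale differences, orthogonal to the first sum. Parseval's identity and the first part of (18) give

$$\sum_{t=1}^TE\|\kappa_t\|^2\le K\sum_{t=1}^TE\|f_t\|^2+\frac14\operatorname{Var}(W_0)\sum_{j=1}^\infty\psi_j^2\sum_{t=1}^TE\|\kappa_t\|^2.$$

The left-hand side is finite by induction, and is therefore $o(T)$ by the second part of (18). Thus $\|S_{(t)}\|\to_p0$ along a subsequence, and Corollary 1 gives invertibility.

Now let $\delta<-|\gamma|$, so that $W_t<0$ a.s. and $\ln|W_0|$ is integrable. Divide the coordinate $s=0$ of $\kappa_t$ by $g'(\varepsilon_0)Q'(\xi_0)$. By (19) the result is positive. Let $u_i$ be its minimum over the $i$th block of $n$ consecutive times. Then

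$$u_{i+1}\ge K^{-1}n^{d-1}u_i\sum_{t\text{ in block }i}|W_t|.$$

By the arithmetic–geometric mean inequality and the law of large numbers, $\liminf i^{-1}\ln u_i\ge d\ln n-K$ a.s. This is positive for large $n$. Since $\ln|\varepsilon_t/Q'(\xi_t)|=o(t)$ a.s., Corollary 1 applies. $\square$

The basic FIEGARCH model has $b(z)=z(1-z)^{-d}$ with $0<d<\frac12$. If $0<\mu\le2d$, then $(1-z)^d+\mu z/2=1-\sum\pi_jz^j$, where $\pi_j\ge0$ and $\sum\pi_j=1-\mu/2$. The $\psi_j$ are then renewal probabilities with sum $2/\mu$. Hence (18) holds whenever $\operatorname{Var}(W_0)<2\mu$. This allows $|\gamma|>\delta$, that is, strong leverage.

COROLLARY 5. *In* (4), *let $\varepsilon_t=\xi_t$, $a\neq0$ and $\sum b_j^2<\infty$. The model is invertible if and only if $\Lambda=0$.*

PROOF. Assumption A follows from Lemma 1, and Assumption B from $J_{00}=\sigma_0$. Since $\sigma_t$ can be negative, Assumption C needs checking. We may suppose that some $b_j\neq0$. For $j\ge1$,

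$$E(x_0x_j^2\mid\mathcal F_{-1})=2b_j\sigma_0\Big(a+\sum_{i>j}b_i\xi_{j-i}\Big).$$

Divide by $2ab_j$ and let $j\to\infty$ through indices with $b_j\ne0$, or take the last such index if there is one. This expresses $\sigma_0$ in terms of the conditional distribution in Assumption C, and $\xi_0=x_0/\sigma_0$. $\square$

The explicit conditions in Corollary 4 do not exhaust the parameter space of (3), and we have not evaluated $\Lambda$ for (4) with hyperbolic weights. In both cases the remaining question concerns a linear recursion with random coefficients.

**5. Technical lemmas.**

LEMMA 1. (a) *If $f_1,\ldots,f_n$ are smooth and $G$ has continuous second derivatives of at most polynomial growth, then $G(f_1,\ldots,f_n)$ is smooth.*

(b) *Let $p=1$. Let $G$ be twice continuously differentiable outside a finite set $N$, with*

$$|G(z)|+|G'(z)|+|G''(z)|\le Ke^{Kz^2}\{1+\operatorname{dist}(z,N)^{-K}\}.$$

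*Then $G(\xi_0)$ is smooth.*

(c) *Let $z_{t+1}=G(z_t,u_t)$, where $G$ is as in* (a) *and $u_t=u(\xi_t)$ is smooth. Suppose the Lipschitz constant $l_n$ of $G(\cdot,u_n)\circ\cdots\circ G(\cdot,u_1)$ satisfies $El_n^q\le K\varrho^n$ for some $q>0$ and $\varrho<1$. Then the stationary solution is smooth.*

(d) *Let $G$ in* (b) *be locally absolutely continuous, with $EG(\xi_0)=0$ and $E|G'(\xi_0)|^q<\infty$ for some $q>2$. If $\sum b_j^2<\infty$, then $\sum b_jG(\xi_{-j})$ is smooth.*

PROOF. Part (a) is Taylor's theorem, since the increments of the $f_i$ are $O^*(r)$ and the second derivatives along the intervening segment are $O^*(1)$.

In (b), outside an event of probability $O(r^c)$ for some $c>0$, we have $|\xi_0^r-\xi_0|\le\frac12\min\{1,\operatorname{dist}(\xi_0,N)\}$. Taylor's theorem then gives a remainder $O^*(r^2)$.

For (c), backward iteration gives a stationary solution. It and its gradient have finite moments of some positive order. We use the following fact. Let $V_{r,n}$, $n\ge1$, be identically distributed in $n$ and $O^*(r^a)$, with a moment of positive order bounded in $r$. If $E|w_n|^q\le K\varrho^n$, then $\sum w_nV_{r,n}=O^*(r^a)$. The first $K\ln(1/r)$ terms are handled by a union bound, and the rest by Hölder's and Markov's inequalities.

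Put $d_t=z_t(\xi^r)-z_t(\xi)$. Changing the inputs one at a time and applying this fact gives $d_t=O^*(r)$. Taylor's theorem now gives $d_{t+1}=A_td_t+rB_t\eta_t+O^*(r^{1+\alpha})$ for some $\alpha>0$, with $A_t,B_t$ as in Section 3. Iterate, and apply the fact again.

For (d), let $V_j$ be the left-hand side of (8) for $G(\xi_{-j})$, divided by $r$. It is $O^*(r)$ by the proof of (b). It is bounded in $L^q$, because

$$G(\xi_0^r)-G(\xi_0)=\int_0^{\arcsin r}G'(\xi_0\cos u+\eta_0\sin u)(\eta_0\cos u-\xi_0\sin u)\,du$$

and the distribution of the integrand does not depend on $u$. By Hölder's inequality, $EV_j^2=O(r^c)$ for some $c>0$. The $V_j$ are i.i.d. with mean zero, so $E(\sum b_jV_j)^2=O(r^c)$. The series and its gradient have finite second moments. $\square$

The remaining lemmas assume A and B and use the notation of the proof of Theorem 1. They rely on the following consequence of nonnegativity of relative entropy. If the vector $a$ and the positive definite matrix $C$ are measurable with respect to a $\sigma$-field $\mathcal A$, then

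$$h(V\mid\mathcal A)\le\tfrac12E\{\ln\det(2\pi C)+(V-a)'C^{-1}(V-a)\}.\tag{20}$$

For a given $k$, let $\tilde X$, $\tilde J$ and $\tilde\Gamma$ denote $X$, $J_T$ and $\Gamma_T$ evaluated at $y^{(k)}$ in place of $\xi$. Put $v=\tilde\Gamma^{-1/2}\tilde J\eta^{(k)}$. Then $\tilde\Gamma$ is distributed as $\Gamma_T$, and $v$ is a standard normal $pT\times1$ vector independent of $\mathcal Y_k$.

LEMMA 2. *There is $\beta>0$ with the following property. For all $k$ and $T$ there are functions $Z$ and $R$ of $(y^{(k)},\eta^{(k)})$, with $Z$ taking countably many values, such that*

$$(X-\tilde X)/r_k-Z=\tilde\Gamma^{1/2}v+R,\qquad\|R\|^2\le pTr_k^{2\beta},\qquad H(Z)\le KTr_k^\beta.$$

PROOF. Write $r=r_k$. Let $V$ be an element of $(X-\tilde X)/r-\tilde J\eta^{(k)}$. By (8), (12) and stationarity, $P(|V|>r^{\alpha/2})\le Kr^c$ for some $c>0$. Choose $0<\beta<\min(\alpha,c)/2$. Let $N$ be the integer nearest to $V/r^\beta$, and let $r^\beta N$ be the corresponding element of $Z$. The bound on $R$ is immediate.

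We have $P(N\ne0)\le Kr^c$, and the moment conditions give $E(\ln^+|N|)^2\le K\ln^2(2/r)$. Compare the distribution of $N$ with the one that gives mass $r^c/(4n^2)$ to each integer $n\ne0$ and the remaining mass to 0. Nonnegativity of relative entropy and the Cauchy–Schwarz inequality yield

$$H(N)\le Kr^c+E\big[\mathbb 1(N\neq0)\{\ln(4r^{-c})+2\ln^+|N|\}\big]\le Kr^{c/2}\ln(2/r)\le Kr^\beta.$$

Sum over the $pT$ elements. $\square$

LEMMA 3. *We have*

$$\limsup_{k\to\infty}\ \sup_{\tau>0}\ \limsup_{T\to\infty}a_T(k,\tau)\le-\mathcal H,$$

*and, for every $k$,*

$$\liminf_{\tau\to0}\ \liminf_{T\to\infty}a_T(k,\tau)\ge-\mathcal H.$$

PROOF. Write $y=y^{(k)}$. By (12), $I(w;\mathcal Y_k)=I(w;y)$. Let $Y$ and $\Xi$ contain the $y_t$ and $\xi_t$ for $1\le t\le T$, and let $y^-$ and $\xi^-$ contain those for $t\le0$. The pairs $(\xi_t,y_t)$ are independent over $t$, and $w$ is a function of $(\xi^-,\Xi,\nu)$. Therefore

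$$0\le I(w;y)-I(w;Y)=I(w;y^-\mid Y)\le I(w,Y,\Xi;\xi^-)=I(w;\xi^-\mid\Xi).$$

By (20) with $C=\tau^2\mathrm{Id}$, the last expression is at most

$$(2\tau^2)^{-1}\sum_{t=1}^TE\|x_t-E(x_t\mid\xi_1,\ldots,\xi_t)\|^2,$$

which is $o(T)$ by martingale convergence.

Now $w$ and $Y$ are independent given $\Xi$, so $I(w;Y)=I(\Xi;Y)-I(\Xi;Y\mid w)$. Since $I(\Xi;Y)=pTk\ln2$,

$$a_T(k,\tau)=-T^{-1}I(\Xi;Y\mid w)+o(1)\qquad\text{as }T\to\infty.\tag{21}$$

Let $\chi$ take finitely many values, and put $\chi_T=\{\chi(\xi_t)\}_{t=1}^T$. Then

$$H(\chi_T\mid w)-TH\{\chi(\xi_0)\mid y_0\}\le I(\Xi;Y\mid w)\le H(\chi_T\mid w)+TI\{\xi_0;y_0\mid\chi(\xi_0)\}.\tag{22}$$

The left inequality follows from $I(\Xi;Y\mid w)\ge I(\chi_T;Y\mid w)$. The right follows from the chain rule and $I(\Xi;Y\mid\chi_T,w)\le h(Y\mid\chi_T)-h(Y\mid\Xi)$.

We have $H(\chi_T\mid w)\ge H(\chi_T\mid X)$ for every $\tau$. Also, $H\{\chi(\xi_0)\mid y_0\}=H\{\chi(\xi_0)\mid\mathcal Y_k\}\to0$ as $k\to\infty$. Since $\chi$ is arbitrary, (21) and (22) give the first assertion.

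By subadditivity, $\lim_TT^{-1}H(\chi_T\mid w)$ is at most the value of the same ratio at any fixed $T$. For fixed $T$, lower semicontinuity of mutual information gives $\limsup_{\tau\to0}H(\chi_T\mid w)\le H(\chi_T\mid X)$. Hence

$$\limsup_{\tau\to0}\lim_{T\to\infty}T^{-1}H(\chi_T\mid w)\le\mathcal H.$$

For fixed $k$, the quantity $I\{\xi_0;y_0\mid\chi(\xi_0)\}=I(\xi_0;y_0)-I\{\chi(\xi_0);y_0\}$ can be made arbitrarily small by choice of $\chi$. The second assertion follows from (21) and (22). $\square$

LEMMA 4. *With $\rho_k=\max(\tau/r_k,r_k^\beta)$, for all $k$, $T$ and $\tau$,*

$$T^{-1}I(w;\zeta^{(k+1)}\mid\mathcal Y_k)\ge p\ln2-K\{\rho_k+D_T(2\rho_k^{1/2})-D_T(\rho_k^{1/2})\}.$$

PROOF. By Lemma 2,

$$u=(w-\tilde X)/r_k-Z=\tilde\Gamma^{1/2}v+R^*,\qquad E\|R^*\|^2\le2pT\rho_k^2.$$

Put $\hat v=\tilde\Gamma^{1/2}(\tilde\Gamma+\rho_k)^{-1}u$. Then

$$v-\hat v=\rho_k(\tilde\Gamma+\rho_k)^{-1}v-\tilde\Gamma^{1/2}(\tilde\Gamma+\rho_k)^{-1}R^*.$$

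The matrix multiplying $R^*$ has operator norm at most $(4\rho_k)^{-1/2}$, so

$$E\|v-\hat v\|^2\le2E\operatorname{tr}\{\rho_k(\tilde\Gamma+\rho_k)^{-1}\}+pT\rho_k.$$

For $0\le x\le1$ we have $x\ln2\le\frac12\ln(1+3x)$. Applying this to each eigenvalue of $\rho_k(\tilde\Gamma+\rho_k)^{-1}$ gives

$$E\|v-\hat v\|^2\le KT\{\rho_k+D_T(2\rho_k^{1/2})-D_T(\rho_k^{1/2})\}.\tag{23}$$

Let $v^*=\tilde\Gamma^{-1/2}\tilde J\zeta^{(k+1)}$, which is standard normal given $\mathcal Y_k$. By (12), the sequence $\zeta^{(k+1)}-\frac{\sqrt3}2\eta^{(k)}$ has independent elements of variance $\frac14$ and is independent of $(\mathcal Y_k,\eta^{(k)},\nu)$. The latter variables determine $v$ and $\hat v$. Hence

$$E\big\|v^*-\tfrac{\sqrt3}2\hat v\big\|^2=\tfrac14pT+\tfrac34E\|v-\hat v\|^2.$$

Apply (20) with $a=\frac{\sqrt3}2\hat v$ and the best constant scalar $C$. This gives

$$\begin{aligned}
I(w;\zeta^{(k+1)}\mid\mathcal Y_k)+H(Z)&\ge I(\hat v;v^*\mid\mathcal Y_k)\\
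&\ge pT\ln2-\frac{pT}2\ln\Big(1+\frac{3E\|v-\hat v\|^2}{pT}\Big)\\
&\ge pT\ln2-\tfrac32E\|v-\hat v\|^2.
\end{aligned}$$

The result follows from (23) and Lemma 2. $\square$

LEMMA 5. *For fixed $\rho>0$ and $\tau=\rho r_m$,*

$$\sup_T\big|T^{-1}I(w;\xi\mid\mathcal Y_m)+p\ln\rho-D_T(\rho)\big|\to0\qquad\text{as }m\to\infty.$$

PROOF. Apply Lemma 2 with $k=m$, and put

$$u=(w-\tilde X)/r_m-Z=\tilde\Gamma^{1/2}v+\rho\nu+R,\qquad\epsilon_m=\tfrac p2\{(1+r_m^\beta/\rho)^2-1\}.$$

The vector $(\tilde\Gamma+\rho^2)^{-1/2}u$ is the sum of a standard normal vector and one of norm at most $\|R\|/\rho$. By (20) and Minkowski's inequality, $h(u\mid\mathcal Y_m)\le T\{h_0+D_T(\rho)+\epsilon_m\}$. Thus

$$I(w;\xi\mid\mathcal Y_m)\le H(Z)+h(u\mid\mathcal Y_m,Z)-h(\rho\nu)\le H(Z)+T\{D_T(\rho)-p\ln\rho+\epsilon_m\}.$$

For the lower bound, put $\hat v=\tilde\Gamma^{1/2}(\tilde\Gamma+\rho^2)^{-1}u$ and $C=\rho^2(\tilde\Gamma+\rho^2)^{-1}$. Then

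$$C^{-1/2}(v-\hat v)=(\tilde\Gamma+\rho^2)^{-1/2}(\rho v-\tilde\Gamma^{1/2}\nu)-\rho^{-1}\tilde\Gamma^{1/2}(\tilde\Gamma+\rho^2)^{-1/2}R.$$

This is again the sum of a standard normal vector and one of norm at most $\|R\|/\rho$. By (20),

$$h(v\mid u,\mathcal Y_m)\le T\{h_0+p\ln\rho-D_T(\rho)+\epsilon_m\}.$$

Since $h(v\mid\mathcal Y_m)=Th_0$,

$$I(w;\xi\mid\mathcal Y_m)+H(Z)\ge I(u;v\mid\mathcal Y_m)\ge T\{D_T(\rho)-p\ln\rho-\epsilon_m\}.$$

Both $\epsilon_m$ and $\sup_TH(Z)/T$ tend to zero as $m\to\infty$. $\square$
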